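\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Simultaneous designer solutions\\
of the one-dimensional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac $\delta$-functions placed in an infinite well are known to produce one
zero-energy eigenfunction of essentially any shape. We determine which
\emph{families} of wavefunctions can be designed in a single such potential,
with exactly prescribed energies and arbitrarily small error in norm. Any two
real orthonormal waveforms can be obtained, at any two distinct energies. For
$n$ waveforms an explicit identity is necessary and sufficient, and for
$n\geq3$ a generic family violates it whatever the energies. For a pair
satisfying mild conditions, the best error attainable with $M$
$\delta$-functions is of order $1/M$. With $r$ coupled channels, the number of
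freely designable wavefunctions is exactly $r+1$. One application is a static
potential which carries any real waveform into any orthogonal one, to any
accuracy, in a chosen time.
\end{abstract}

\maketitle

\section{Introduction}

Model potentials are often used in reverse: one chooses the desired behavior
and asks for a potential which produces it. For energy levels this problem is
well understood \cite{poschel}, and potentials have been built, for example, to
have spectra giving perfect wave packet revivals \cite{danner}. For the shape
of a single wavefunction, Belloni, Doncheski, and Robinett \cite{bdr} gave a
simple answer. In an infinite square well (ISW), a polygonal waveform becomes a
zero-energy, zero-curvature (ZC) eigenstate when a suitable $\delta$-function
is placed at each corner. Refining the polygon gives a `designer' wavefunction
of essentially arbitrary shape (see also Ref.~\cite{jeopardy}).

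Any motion, however, involves at least two eigenstates of the same potential.
Potentials with two \cite{dolya,tkachuk} or three \cite{kuliy} known eigenstates
can be constructed from a generating function, but all of the states then
derive from that one function, and their shapes cannot be chosen independently.
In a different direction, Hur \cite{hur} approximated canonical systems by
Schr\"odinger equations to show that Schr\"odinger $m$-functions are dense among
all Herglotz functions. That result concerns spectral data, and does not
prescribe the eigenfunctions as functions of position.

In this note we solve the design problem of Ref.~\cite{bdr} for any number of
states. Theorem~\ref{main} characterizes the families of waveforms which can be
approximated by eigenfunctions with given energies. It shows that two
unrelated shapes can always be designed together, that three in general cannot,
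and that finitely many $\delta$-functions achieve everything that more general
local potentials can. Theorem~\ref{rate} gives the optimal order of the error
for a pair, and Theorem~\ref{channels} finds the corresponding threshold for
coupled channels. To our knowledge these results are new. Throughout, energies
are exact, shapes are approximated in the $L^2$ norm, and the quantum numbers of
the designed states are not prescribed.

\section{Infinite well plus $\delta$-function interactions}
\label{sec:isw}

We set $\hbar=2m=1$ and add to the ISW on $[0,a]$ a \emph{comb},
\begin{equation}
V(x)=\sum_{j=1}^{M}g_j\,\delta(x-c_j),\qquad 0<c_1<\dots<c_M<a,
\end{equation}
with real strengths. Fix distinct real energies $E_1,\dots,E_n$, write
$E={\rm diag}(E_1,\dots,E_n)$, and collect $n$ real solutions, one at each
energy, in a column $\psi$. This column is continuous and obeys
\begin{equation}
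\psi''=-E\psi\quad(x\neq c_j),\qquad
\psi'(c_j^+)-\psi'(c_j^-)=g_j\psi(c_j).
\label{se}
\end{equation}
Its nonzero components are eigenfunctions if $\psi(0)=\psi(a)=0$. For $n=1$ and
$E_1=0$, the second equation determines the $g_j$ from the corners of a polygon,
which is the construction of Ref.~\cite{bdr}.

Let $|\cdot|$ be the Euclidean norm and $\|\cdot\|$ the $L^2(0,a)$ norm. We call
an orthonormal family $f=(f_1,\dots,f_n)^T$ of real functions \emph{designable}
at the energies $E$ if, for every $\epsilon>0$, some comb has eigenfunctions
$\psi_i$ with eigenvalues exactly $E_i$ and $\|\psi-f\|<\epsilon$. Normalizing
the $\psi_i$ at most doubles this error.

The new feature for $n>1$ is the matrix of Wronskians,
$\psi\psi'^{\,T}-\psi'\psi^T$. It is continuous across each $\delta$-function,
and its derivative is the commutator $[E,\psi\psi^T]$. For eigenfunctions it
therefore equals $\Omega_\psi$, where for any $f\in L^2$ we define
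\begin{equation}
\Omega_f(x)=\int_0^x[E,ff^T]\,dy,\qquad
(\Omega_f)_{ij}=(E_i-E_j)\int_0^xf_if_j\,dy .
\label{omega}
\end{equation}
This expression contains no derivatives, so $\Omega_\psi\to\Omega_f$ uniformly
when $\psi\to f$ in norm. The determinant with rows
$(\psi_i,\psi_j,\psi_k)$, $(\psi_i,\psi_j,\psi_k)$, and
$(\psi_i',\psi_j',\psi_k')$ vanishes. Expanding it along the first row and
passing to the limit, we find that a designable family satisfies
\begin{equation}
f_i\,(\Omega_f)_{jk}+f_j\,(\Omega_f)_{ki}+f_k\,(\Omega_f)_{ij}=0
\quad\mbox{almost everywhere, for all } i<j<k .
\label{condition}
\end{equation}
The same argument applies if $V$ is any real finite measure, in particular any
integrable potential. Our main result is that there is no other obstruction.

\begin{theorem}\label{main}
Let $f_1,\dots,f_n$ be real and orthonormal, and let $E_1,\dots,E_n$ be
distinct.

(a) The family is designable at these energies if and only if
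Eqn.~(\ref{condition}) holds. In particular, every orthonormal pair is
designable at every two distinct energies.

(b) For $n\geq3$, the limits of families of eigenfunctions form a nowhere dense
subset of the orthonormal families. This is so even if the energies are allowed
to vary and $V$ ranges over all real finite measures.
\end{theorem}

Part (b) follows quickly. Equation~(\ref{condition}) is unchanged if the
energies are shifted or rescaled, so we may impose $\sum E_i=0$ and
$\sum E_i^2=1$. By compactness, any limit of eigenfunctions satisfies
Eqn.~(\ref{condition}) for some energies which are \emph{not all equal}.

Now take any orthonormal family and a small $b>0$. Replace it by
$(1,\dots,1)^T$ on $(0,b)$, and on $(b,2b)$ by a step function which takes each
coordinate vector $e_1,\dots,e_n$ as a value. Multiply the remaining part by a
matrix close to the identity to restore orthonormality. The total change tends
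to zero with $b$. On $(b,2b)$ the new family has $\Omega_{ij}=(E_i-E_j)b$, and
where it equals $e_k$, Eqn.~(\ref{condition}) requires $\Omega_{ij}=0$ for
$i,j\neq k$. All the energies would thus be equal. The set of limits, which is
closed, therefore has empty interior.

The proof of sufficiency in (a) occupies the next two sections.

\section{Clusters of $\delta$-functions}
\label{sec:clusters}

The \emph{state} of a solution at a point is the $n\times2$ matrix
$Y=(p,q)=(\psi,\psi')$. We write
\begin{equation}
\Omega(Y)=pq^T-qp^T=YJY^T,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
|\Omega|_E=\sum_{i\neq j}\frac{|\Omega_{ij}|}{|E_i-E_j|}.
\end{equation}
A solution of $\varphi''=-E\varphi$ on an interval will be called \emph{free}.

Two ZC solutions control the solutions at all other energies. Let their states
be the rows of a $2\times2$ matrix $U=(h,h')$ with $\det U=1$, and put $Y=ZU$.
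Then $Z$ is continuous across each $\delta$-function, and Eqn.~(\ref{se}) is
equivalent to
\begin{equation}
Z'=-EZ\,hh^TJ,\qquad \psi=Zh .
\label{canonical}
\end{equation}
This is the standard reduction to a canonical system \cite{hur,remling}.
Equation~(\ref{canonical}) makes sense for any $h\in L^2$. By Gronwall's
inequality, $Z$ depends continuously in the uniform norm, and $Zh$ in the $L^2$
norm, on $h\in L^2$ and the initial value.

We will use two \emph{moves} on states, each carrying a \emph{weight}:
\begin{equation}
\begin{array}{lll}
{\rm I}: & Y\to YS,\quad \det S=1, & \mbox{weight } 0,\\
{\rm II}: & (p,q)\to(p,\,q-tEp),\quad t>0,\qquad & \mbox{weight } t|p|^2 .
\end{array}
\end{equation}
Both act invertibly on each row. A move of type I preserves $\Omega$, while one
of type II adds $t[E,pp^T]$ to it. The weight is the probability needed to
perform the move, in the following sense.

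\begin{lemma}\label{moves}
For each move there are clusters of at most six $\delta$-functions, on intervals
of length tending to zero, whose transfer maps converge to the move. The
integral of $|\psi|^2$ over the cluster converges to the weight. Both limits are
uniform on bounded sets of incoming states.
\end{lemma}

For type I we use the known three-$\delta$ construction \cite{cheon}. Write the
move as $(p,q)\to(\tilde p,\tilde q)=(\alpha p+\beta q,\gamma p+\kappa q)$, and
suppose that $\beta\neq0$. At $0$, $\epsilon$, and $2\epsilon$ place the
strengths
\begin{equation}
\frac{1+\alpha}{\beta}-\frac1\epsilon,\qquad
\frac{\beta}{\epsilon^2}-\frac2\epsilon,\qquad
\frac{1+\kappa}{\beta}-\frac1\epsilon .
\end{equation}
A ZC solution entering with data $(p,q)$ is then the polygon through the values
$p$, $\epsilon(p+\tilde p)/\beta$, and $\tilde p$, and it leaves with slope
$\tilde q$. If $U$ is the identity on the left, it follows that $U=S$ on the
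right and that $h$ stays bounded. By Eqn.~(\ref{canonical}), both the change in
$Z$ and $\int|\psi|^2$ are $O(\epsilon)$. If $\beta=0$, the same argument applies
to unimodular matrices $S_\epsilon\to S$ with $\beta=\sqrt\epsilon$.

For type II, let $\lambda=\sqrt{t/\epsilon}$. Apply the type I move
${\rm diag}(\lambda,1/\lambda)$, propagate freely over $(0,\epsilon)$, and apply
the type I move which returns $U$ to the identity. On this interval
$h=(\lambda,x/\lambda)^T$. After rescaling the interval to unit length, $h$ is
replaced by $\sqrt\epsilon\,h$, which tends uniformly to $(\sqrt t,0)^T$.
Equation~(\ref{canonical}) then gives the limits $(p,q-tEp)$ and $t|p|^2$.
Replacing the two type I moves by sufficiently short triples proves
Lemma~\ref{moves}.

A finite sequence of moves will be called a \emph{link}, and its weight is the
sum of their weights. The next result says that states with small Wronskians can
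be linked cheaply, however different they are.

\begin{lemma}\label{link}
Let $Y_L$ and $Y_R$ be states with no zero row and with Wronskian matrices
$\Omega_L$ and $\Omega_R$, and let $\eta>0$. There is a link from $Y_L$ to $Y_R$
of weight at most $|\Omega_L|_E+|\Omega_R|_E+\eta$, with a number of moves
bounded in terms of $n$ alone. For $n=2$ the weight can be taken to be at most
$|\Omega_R-\Omega_L|_E+\eta$.
\end{lemma}

We first link $Y_L$ to a state with $\Omega=0$, by an elimination of Lanczos
type on a Loewner matrix. Any nonzero $\xi\in\mathbb{R}^2$ is the first column of
a unimodular matrix. Hence, with $y=Y\xi$, two moves effect the change
\begin{equation}
\Omega\to\Omega+t[E,yy^T],\qquad\mbox{at weight } t|y|^2 .
\label{step}
\end{equation}
Starting from $\Omega=\Omega_L$, define a symmetric matrix $G$ by
\begin{equation}
G_{ij}=-\frac{\Omega_{ij}}{E_i-E_j}\quad(i\neq j),\qquad
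G_{ii}=\sum_{j\neq i}|G_{ij}| .
\label{gram}
\end{equation}
Then $G\geq0$, ${\rm tr}\,G=|\Omega_L|_E$, and $\Omega+[E,G]=0$.

Suppose that $\Omega\neq0$, so that $Y$ has rank two. For $u,v\in\ker G$ we have
$u^TYJY^Tv=-u^T[E,G]v=0$. The subspace $Y^T(\ker G)$ of $\mathbb{R}^2$ thus has
dimension at most one, and we can choose $\xi\neq0$ orthogonal to it. The vector
$y=Y\xi$ is nonzero and orthogonal to $\ker G$, so it lies in the range of $G$.
There is therefore a $t>0$ for which $G-tyy^T$ is nonnegative and has smaller
rank. Perform the step in Eqn.~(\ref{step}) and replace $G$ by $G-tyy^T$. The
relation $\Omega+[E,G]=0$ is preserved, and ${\rm tr}\,G$ decreases by the weight
spent. After at most $n$ steps we reach $\Omega=0$, at total weight at most
$|\Omega_L|_E$.

The inverse of a type II move is the same move with $E$ replaced by $-E$, and it
has the same weight. Applying the argument to $Y_R$ with $-E$, and reversing the
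result, links a state with $\Omega=0$ to $Y_R$ at weight at most
$|\Omega_R|_E$. A state with $\Omega=0$ has dependent columns. After type I
moves, it thus remains to link $(u,0)$ to $(v,0)$, where no entry of $u$ or $v$
vanishes.

For this we use the classical continued fraction construction of Jacobi matrices
\cite{deboor}. Choose a real polynomial $P$ of degree $N\leq2n-1$, with simple
real zeros $\lambda_k$ including all the $E_i$, such that $P'(E_i)$ has the sign
of $v_i/u_i$. This is possible because $P'$ alternates in sign at consecutive
zeros, and we may insert an extra zero between neighboring energies. Define a
polynomial $Q$ by
\begin{equation}
\frac{Q(z)}{P(z)}=\sum_{k=1}^N\frac{w_k}{z-\lambda_k},\qquad w_k>0,
\end{equation}
choosing the $w_k$ so that $Q(E_i)=v_i/u_i$. This ratio decreases between its
poles, so $Q$ has $N-1$ simple real zeros $\lambda_k'$, and
$P/Q=tz+s-\sum_{k=1}^{N-1}w_k'/(z-\lambda_k')$ with $t,w_k'>0$. Repeating the
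division gives polynomials with
\begin{equation}
P_{k+1}=(t_kz+s_k)P_k-P_{k-1},\qquad t_k>0,
\end{equation}
where $P_N=P$, $P_{N-1}=Q$, $P_{-1}=0$, and $P_0$ is a nonzero constant.

The map $(p,q)\to((t_kE+s_k)p-q,\,p)$ is a type II move followed by a type I
move. These maps carry $(P_0u,0)$ to $(P(E)u,Q(E)u)=(0,v)$, and two more type I
moves give a link from $(u,0)$ to $(v,0)$. Preceding this link by
${\rm diag}(\sigma,1/\sigma)$ and following it by the inverse matrix multiplies
its weight by $\sigma^2$. For small $\sigma$ the weight is below $\eta$.

Finally, let $n=2$. If $\Omega_L$ or $\Omega_R$ vanishes, the two bounds agree.
Otherwise $Y_L$ is invertible, and Eqn.~(\ref{step}) with $y=(1,\pm1)^T$ changes
$\Omega_L$ to $\Omega_R$ at weight $|\Omega_R-\Omega_L|_E$. The resulting state
and $Y_R$ have the same nonzero determinant, so a type I move joins them. This
proves Lemma~\ref{link}.

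We can now assemble eigenfunctions from unmatched pieces. Let $\varphi$ be free
on each of $K$ intervals partitioning $[0,a]$. To a junction with states $Y_L$
and $Y_R$ we assign the \emph{cost} zero if $Y_R=Y_LS$ with $\det S=1$.
Otherwise the cost is $|\Omega_L|_E+|\Omega_R|_E$, or $|\Omega_R-\Omega_L|_E$
when $n=2$. Each wall costs the value of $|\Omega|_E$ for $\varphi$ at that wall.

\begin{lemma}\label{glue}
Let $\mathcal{C}$ be the total cost, and let $\eta>0$. There is a comb with at
most $C_nK$ $\delta$-functions, where $C_n$ depends only on $n$, which has
eigenfunctions $\psi_i$ at exactly the energies $E_i$ with
$\|\psi-\varphi\|^2\leq\mathcal{C}+\eta$.
\end{lemma}

We may assume that no state of $\varphi$ has a zero row. To arrange this, perturb
the initial state of each maximal run of intervals joined by type I moves, and
keep those moves fixed. The function and the costs change arbitrarily little.

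To obtain exact energies, we prepare the right wall using the independence of
squared solutions, as in inverse spectral theory \cite{poschel}. Let $\chi$ be
the free solution with $\chi(a)=0$ and $\chi'(a)=(1,\dots,1)^T$. The $\chi_i^2$
are linearly independent on every interval, because their derivatives are
nonzero solutions of $w''=-4E_iw$ with distinct $E_i$. For small $\tau>0$ we can
therefore choose $z_1,\dots,z_n\in(a-\tau,a)$ so that the matrix
$\chi_i(z_j)^2$ is invertible.

Place strengths $g_j$ at these points, and consider the state at $a-\tau$ of the
solution with $\psi(a)=0$ and $\psi'(a)=b$. At that point,
\begin{equation}
\chi_i\psi_i'-\chi_i'\psi_i=-\sum_jg_j\,\chi_i(z_j)\,\psi_i(z_j).
\label{terminal}
\end{equation}
At $b=(1,\dots,1)^T$ and $g=0$ the state is $Y_*=(\chi,\chi')(a-\tau)$. Varying
$b_i$ moves its $i$th row along itself. By Eqn.~(\ref{terminal}), varying $g$
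moves the $n$ rows transversally and independently. The inverse function theorem
shows that \emph{every} state near $Y_*$ can be continued to a solution
vanishing at $a$, with $g$ near zero and $b$ near $(1,\dots,1)^T$. Both
$\Omega(Y_*)$ and $\int_{a-\tau}^a|\chi|^2$ are $O(\tau^3)$.

Now start at $x=0$ with the state whose rows are all $(0,1)$. Link it to the
initial state of $\varphi$, link across each junction, and at $a-\tau$ link the
state of $\varphi$ to $Y_*$. By Lemma~\ref{link}, the total weight can be made
less than $\mathcal{C}+\eta/2$ if $\tau$ is small. Replace all the moves by the
clusters of Lemma~\ref{moves}, taking the necessary space from the free
intervals. Coincident $\delta$-functions are added together, and one at $x=0$
has no effect and is dropped.

As the clusters shrink, the solution converges to $\varphi$ on the free
intervals to the left of $a-\tau$. Its probability inside the clusters converges
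to the total weight, and its state at $a-\tau$ converges to $Y_*$. For small
enough clusters it can thus be continued to vanish at $a$. Since $\varphi$ is
bounded, the error estimate follows for small $\tau$, and Lemma~\ref{glue} is
proved.

\section{Designer wavefunctions}
\label{sec:design}

To finish the proof of Theorem~\ref{main}, suppose that $f$ satisfies
Eqn.~(\ref{condition}), and write $\Omega=\Omega_f$. This function is absolutely
continuous, and it vanishes at both walls by orthogonality. By Lemma~\ref{glue},
we need only approximate $f$ by piecewise free functions of small total cost.

Regard $\Omega$ as a bivector. Then $\Omega'=Ef\wedge f$, and
Eqn.~(\ref{condition}) reads $f\wedge\Omega=0$. It follows that
\begin{equation}
(\Omega\wedge\Omega)'=2\,\Omega\wedge Ef\wedge f=0 ,
\end{equation}
so $\Omega\wedge\Omega=0$ everywhere. On the open set $O=\{x:\Omega(x)\neq0\}$
the matrix $\Omega$ therefore has rank two, and $f$ lies in its range almost
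everywhere. Off $O$ we have $\Omega'=0$ almost everywhere. Since the energies
are distinct, at most one component of $f$ is nonzero at almost every such point.

Let $\eta>0$. Choose finitely many components of $O$, and a compact interval
$I_l$ in each, so that the part of $O$ outside the $I_l$ contributes less than
$\eta$ to $\|f\|^2$. Since $\Omega$ vanishes at the ends of each component, we
can enlarge the $I_l$ until the sum of $|\Omega|_E$ over all their endpoints is
also less than $\eta$.

Outside the $I_l$, the function $f$ is within $\sqrt\eta$ of one with values on
the coordinate axes. Such a function is an $L^2$ limit of step functions with
the same property: take any approximating step function and keep only its
largest component, which at most doubles the error. After subdividing, we
approximate each step $ce_i$ by the free solution with initial state
$(ce_i,0)$. These pieces have zero Wronskians, so the walls and the junctions
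between them cost nothing.

On each $I_l$ we show that $f$ comes from a canonical system. Let $\Omega^{\#}$
be the inverse of $\Omega$ on its range, extended by zero on its kernel. It is
antisymmetric, and it is continuous on $I_l$ because the rank is constant. Solve
the linear equation
\begin{equation}
Z'=AZ,\qquad A=Eff^T\Omega^{\#}\in L^1(I_l),
\end{equation}
with an $n\times2$ initial value satisfying $ZJZ^T=\Omega$. As $f$ lies in the
range of $\Omega$,
\begin{equation}
A\Omega+\Omega A^T=Eff^T-ff^TE=\Omega' .
\end{equation}
The matrix $ZJZ^T$ solves the same linear equation, so it equals $\Omega$
throughout $I_l$. Thus $Z$ has rank two and the same range as $\Omega$, and
$f=Zh$ for some $h\in L^2(I_l;\mathbb{R}^2)$. Moreover
$Z^T\Omega^{\#}Z=J^{-1}=-J$, which gives
\begin{equation}
Z'=EZhh^TZ^T\Omega^{\#}Z=-EZhh^TJ .
\end{equation}
This is exactly Eqn.~(\ref{canonical}).

Any $h\in L^2$ can be approximated by pairs of ZC solutions on short intervals.
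Indeed, approximate $h$ by a step function with nonzero values. For each value
$h_0$ choose $h_1$ with $\det(h_0,h_1)=1$. Subdivide finely, and on a cell
beginning at $x_0$ use $\tilde h=h_0+(x-x_0)h_1$. Then
$U=(\tilde h,\tilde h')$ is unimodular on every cell.

Let $\tilde Z$ solve Eqn.~(\ref{canonical}) with $\tilde h$ and the same initial
value as $Z$. The function $\varphi=\tilde Z\tilde h$ is free on each cell, with
state $\tilde ZU$. At a junction its states differ by the unimodular matrix
$U_L^{-1}U_R$, so the cost is zero. As $\tilde h\to h$, we have $\varphi\to f$ in
$L^2(I_l)$, and the Wronskian matrix $\tilde ZJ\tilde Z^T$ tends uniformly to
$\Omega$.

The only costs are therefore those at the endpoints of the $I_l$. We obtain
$\|\varphi-f\|\leq2\sqrt\eta$ with total cost at most $2\eta$, and
Lemma~\ref{glue} completes the proof of Theorem~\ref{main}.

We next count the $\delta$-functions. For one $C^2$ waveform vanishing at the
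walls, the polygons of Ref.~\cite{bdr} give an error $O(M^{-2})$. Designing a
second waveform is more expensive. Fix $E_1\neq E_2$, and let $d_M(f)$ be the
infimum of $\|\psi-f\|$ over pairs of eigenfunctions, with these energies, of
combs with at most $M$ $\delta$-functions.

\begin{theorem}\label{rate}
Let $f$ be a real orthonormal pair, and put $\omega=(\Omega_f)_{12}$.

(a) If $f$ is Lipschitz and $|f(x)|\geq c\,x(a-x)$ for some $c>0$, then
$d_M(f)\leq C/M$ for all large $M$.

(b) If $f\in C^1[0,a]$ and $f_1f_2'-f_2f_1'$ is not identically equal to
$\omega$, then $d_M(f)\geq c'/M$ for all large $M$.

The positive constants $C$ and $c'$ depend on $f$, $a$, and the energies.
\end{theorem}

The hypothesis in (a) allows each waveform to have nodes, but excludes common
ones inside the well. The hypothesis in (b) excludes only pairs which already
obey the Wronskian relation of exact eigenfunctions.

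For (a), let $L$ be a Lipschitz constant and divide the well into $K$ cells of
length $\ell=a/K$. Since $\omega$ is Lipschitz and vanishes at the walls,
$|\omega(x)|\leq Cx(a-x)\leq C'|f(x)|$. Let $\bar f$ be the mean of $f$ over a
cell $[x_0,x_0+\ell]$.

If $|\bar f|\geq L\ell$, then $|f(x_0)|\leq2|\bar f|$, so the vector
\begin{equation}
w=\omega(x_0)\,(-\bar f_2,\bar f_1)^T/|\bar f|^2
\end{equation}
is bounded uniformly in $\ell$ and in the cell. Let $\varphi$ be the free
solution with initial state $(\bar f-\ell w/2,\,w)$. Its Wronskian at $x_0$ is
exactly $\omega(x_0)$, and
\begin{equation}
\varphi=\bar f+(x-x_0-\ell/2)\,w+O(\ell^2).
\end{equation}
Hence $\varphi-f=O(\ell)$. The integrals of $\varphi_1\varphi_2$ and $f_1f_2$ over
the cell both equal $\ell\bar f_1\bar f_2+O(\ell^3)$, so the Wronskian of
$\varphi$ at the right end is $\omega(x_0+\ell)+O(\ell^3)$.

If $|\bar f|<L\ell$, the cell lies within $O(\ell)$ of a wall, and $f=O(\ell)$ on
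the cell and up to that wall. Then $\omega=O(\ell^3)$ on the cell, and we take
$\varphi=0$. In all cases each junction or wall costs $O(\ell^3)$, so
$\mathcal{C}=O(\ell^2)$. Lemma~\ref{glue} gives an error $O(\ell)$ with at most
$C_2K$ $\delta$-functions, which proves (a).

For (b), choose an interval $I$ on which $|f_1f_2'-f_2f_1'-\omega|\geq\mu>0$.
Divide it into $2M$ cells of length $\ell=|I|/2M$. At least $M$ of them have no
$\delta$-function in their interior. If $\|\psi-f\|\leq\kappa/M$ with
$\kappa\leq1$, then on one such cell the $L^2$ norm of $\psi-f$ is at most
$C\kappa\ell^{3/2}$.

Let $\varphi$ be the free solution with state $(f,f')$ at the left end $x_0$ of
this cell. By uniform continuity of $f'$, we have $\varphi-f=o(\ell)$ on the
cell as $M\to\infty$. Rescaling shows that for small $\ell$ every free solution
$y$ obeys
\begin{equation}
\int_{x_0}^{x_0+\ell}|y|^2\,dx\geq
c_0\left(\ell\,|y(x_0)|^2+\ell^3|y'(x_0)|^2\right),\qquad c_0>0 .
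\end{equation}
Taking $y=\psi-\varphi$, we see that the states of $\psi$ and $f$ at $x_0^+$
differ by at most $C\kappa+o(1)$. The same is then true of their Wronskians,
with a different constant. But the Wronskian of $\psi$ is
$(\Omega_\psi)_{12}(x_0)=\omega(x_0)+O(1/M)$. For small $\kappa$ and large $M$
this contradicts the choice of $I$, which proves (b).

The use of the $L^2$ norm is essential. The polar angle $\theta$ of
$(\psi_1,\psi_2)$ obeys $\theta'=(\Omega_\psi)_{12}/|\psi|^2$, as for a planar
orbit under central impulses. A nonvanishing target which turns against the sign
of $\omega$ on some interval can therefore never be approximated uniformly.

\section{Other examples}
\label{sec:other}

Two designed states suffice to design a motion. Let $u$ and $v$ be any real
orthonormal waveforms, and let $T>0$. Apply Theorem~\ref{main} to
$f_\pm=(u\pm v)/\sqrt2$ with energies $0$ and $\pi/T$, so that the first
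eigenfunction is a ZC state. By unitarity, the resulting Hamiltonian $H$
satisfies
\begin{equation}
\left\|e^{-iHt}u-\frac{f_++e^{-i\pi t/T}f_-}{\sqrt2}\right\|\leq2\epsilon
\qquad\mbox{for all } t .
\end{equation}
The waveform $u$ thus turns into $v$ at every odd multiple of $T$ and revives at
every even multiple, with an error which does not grow.

For larger families, Eqn.~(\ref{condition}) is easy to test. The first $n$
normalized Legendre polynomials, rescaled to the well, have $\Omega_f$
proportional to $x(a-x)(ff'^{\,T}-f'f^T)$ at the energies $k(k+1)$,
$k=0,\dots,n-1$. They can therefore all be designed together. By contrast, take
$a=1$ and $f=(1,\sqrt2\cos\vartheta,\sqrt2\sin\vartheta)^T$ with
$\vartheta=2\pi x$. The condition becomes
\begin{equation}
(2E_1-E_2-E_3)\sin^2\vartheta+2(E_3-E_1)\cos\vartheta\,(1-\cos\vartheta)=0 ,
\end{equation}
which forces all three energies to be equal. By the compactness argument of
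Sec.~\ref{sec:isw}, no sequence of potentials in the well has eigenfunctions
approaching these three Fourier modes.

Finally, consider a particle with $r$ coupled channels, so that the strengths
$g_j$ are real symmetric $r\times r$ matrices. A family $\psi$ is now an
$n\times r$ matrix with one wavefunction in each row, and the jump in $\psi'$ is
$\psi(c_j)g_j$. States $Y=(p,q)$ are $n\times2r$ matrices, and $J$ is the
standard $2r\times2r$ symplectic matrix. The formulas for $\Omega(Y)$ and
$\Omega_f$ are unchanged.

\begin{theorem}\label{channels}
If $n\leq r+1$, every real orthonormal family of $n$ waveforms with $r$
components is designable at any distinct energies. If $n\geq r+2$, the limits of
families of eigenfunctions are nowhere dense among the orthonormal families,
even if the energies are allowed to vary.
\end{theorem}

Suppose first that $n\geq r+2$. In terms of the columns $\psi^{(s)}$, we have
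$\Omega_\psi=\sum_s\psi^{(s)}\wedge(\psi^{(s)})'$. Eigenvalues have multiplicity
at most $r$, so the energies are not all equal and can be normalized as in
Sec.~\ref{sec:isw}. Passing to a subsequence which converges almost everywhere,
we find that any limit obeys
\begin{equation}
\Omega_f\wedge f^{(1)}\wedge\dots\wedge f^{(r)}=0
\end{equation}
for some energies which are not all equal. Now modify an arbitrary family as in
Sec.~\ref{sec:isw}. On $(0,b)$ let its first column be $(1,\dots,1)^T$ and the
others zero. On $(b,2b)$ let its columns run through all choices of $r$ distinct
coordinate vectors. Every pair $i\neq j$ is avoided by some choice, which forces
$(E_i-E_j)b=0$. This proves the second assertion.

For the first assertion we may add waveforms and assume that $n=r+1$. Applying
Lemma~\ref{moves} in the channel of a unit vector $e$, with strengths
proportional to $ee^T$, realizes both moves on the pair of columns $(pe,qe)$.
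These type I moves generate all symmetric shears of $p$ into $q$ and of $q$ into
$p$, and hence all symplectic maps $Y\to YS$. The symplectic group is transitive
on nonzero vectors. The step in Eqn.~(\ref{step}) is therefore available for
every nonzero $\xi\in\mathbb{R}^{2r}$, and the resulting state is affine in $t$.

Call a state \emph{regular} if it has rank $n$. Since $n\leq2r$, regular states
are open and dense. We claim that a regular $Y_L$ can be linked to any
neighborhood of a regular $Y_R$ at weight at most
$|\Omega_R-\Omega_L|_E+\eta$.

To see this, use Eqn.~(\ref{gram}) with $\Omega=\Omega_L-\Omega_R$, and write
$G=\sum_kt_ky_ky_k^T$ with $t_k>0$. At a regular state every $y_k$ has the form
$Y\xi$, and the corresponding step preserves regularity for all but finitely
many $t$. Performing these steps with slightly altered $t_k$, we reach a regular
$Y$ with $\Omega(Y)$ arbitrarily close to $\Omega_R$, within the stated weight.
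The differential of $\Omega$ at $Y_R$ is $X\mapsto XJY_R^T-(XJY_R^T)^T$, which
is onto the antisymmetric matrices. Hence $\Omega(Y)=\Omega(Y')$ for a regular
$Y'$ near $Y_R$. By Witt's theorem \cite{artin}, an isomorphism between two
subspaces which preserves the symplectic form extends to a symplectic map. Thus
$Y'=YS$ for a symplectic $S$, proving the claim.

The proof of Lemma~\ref{glue} now carries over, with junction costs
$|\Omega_R-\Omega_L|_E$ and without the count of $\delta$-functions. We perturb
each piece so that its states at both ends are regular. Links to arbitrarily
small neighborhoods then suffice, because regularity is an open condition and
the costs are continuous.

At each wall we use a short free segment with rows $\chi_ib_i$. Here $\chi_i$
vanishes at that wall with unit slope, $b_i=e_i^T$ for $i\leq r$, and
$b_{r+1}=(1,\dots,1)$. A linear relation between the rows of its state at a small
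distance $\tau$ would make $\chi_i'/\chi_i$ independent of $i$. Since this ratio
is $\pm(1/\tau-E_i\tau/3+O(\tau^3))$, the state is regular. Its Wronskians are
$O(\tau^3)$. The linearization of the right side of Eqn.~(\ref{terminal}) is now
$-b_i\sum_j\chi_i(z_j)^2g_j$. These $n$ rows take arbitrary values as the
symmetric matrices $g_j$ vary, so exact closure at the right wall is again
possible from every nearby state.

It remains to choose $\varphi$. Approximate $f$ by a step function $\tilde f$
whose values have rank $r$, and note that $\Omega_{\tilde f}(a)\to0$ as
$\tilde f\to f$. For an $(r+1)\times r$ matrix $p$ of rank $r$, the map
$q\mapsto pq^T-qp^T$ is onto the antisymmetric matrices, as one sees in a basis
where the columns of $p$ are $e_1,\dots,e_r$.

Subdivide the steps into $O(1/\ell)$ cells of length at most $\ell$. On a cell
beginning at $x_0$, take the free solution with initial state $(p,q)$, where $p$
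is the value of $\tilde f$ and $pq^T-qp^T=\Omega_{\tilde f}(x_0)$. The matrices
$q$ can be chosen bounded independently of $\ell$. Then
$\varphi-\tilde f=O(\ell)$, each junction costs $O(\ell^2)$, and the total cost
is $|\Omega_{\tilde f}(a)|_E+O(\ell)$. Letting $\ell\to0$ and then
$\tilde f\to f$ proves Theorem~\ref{channels}.

\end{document}
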